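\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks,linkcolor={black},citecolor={blue},urlcolor={black}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathbf{T}}
\newcommand{\PX}{\mathscr{P}(\cX)}
\newcommand{\PXs}{\mathscr{P}_*(\cX)}

\begin{document}

\title[Contractive discrete porous medium equations]
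{Contractive gradient flow structures for discrete porous medium equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erbar and Maas identified the discrete porous medium equation $\partial_t\rho=\Delta\rho^m$ as the gradient flow of the R\'enyi entropy for a non-local transportation metric, and asked whether this entropy is geodesically convex in any non-trivial example with $m\neq1$. We prove that it is convex on every discrete circle and every path whenever $\frac12\le m\le\frac32$. In this range the equation is therefore a contractive gradient flow, in the sense of the evolution variational inequality, for every mesh size. The exponent $\frac32$ is sharp. On large discrete tori of dimension at least two, convexity fails for every $m\ne1$ in $(0,2]$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The porous medium equation on $\R^n$ is the Wasserstein gradient flow of the R\'enyi entropy \cite{O01}. Much of the use of this fact comes from McCann's theorem \cite{McC97} that the entropy is geodesically convex for $m\ge1-\frac1n$, since convexity makes the flow a contraction.

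For the heat equation both statements have discrete counterparts. The gradient flow structure was found in \cite{CHLZ12,Ma11,Mie11}, and geodesic convexity was proved for one-dimensional chains and for lattices in \cite{EM12,Mie13}. For the porous medium equation, the main theorem of Erbar and Maas \cite{EM14} provides the gradient flow structure. They also computed the modulus of convexity on the two-point space, showed that convexity fails on discrete circles for $m=2$, and left open whether it holds in any non-trivial example with $m\neq1$.

The later positive results that we know of change the entropy and the metric. Carrillo, J\"ungel and Santos \cite{CJS16} proved convexity for one-dimensional discrete fast diffusion, using a logarithmic entropy and a mobility that approximates $\rho^m$ instead of $\rho$. Matthes, Rott and Schlichting \cite{MRS25} proved contractivity for $m=2$ in a diffusive transport distance, which is built on a second order continuity equation. Heinze, Mielke and Stephan \cite{HMS26} obtained the continuum limit of a non-metric gradient structure driven by the Boltzmann entropy. Here we keep the structure of \cite{EM14}, which is the one that discretises Otto's, and answer the question as it was posed.

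\subsection{The discrete setting}

Let $\cX$ be a finite connected graph with uniform probability measure $\pi$ and Laplacian $\Delta\psi(i)=\sum_{j\sim i}(\psi_j-\psi_i)$. Multiplying all jump rates by a constant affects none of the statements below. Our main examples are the tori $\cT_N^d=(\Z/N\Z)^d$, $N\geq3$. We write $\PX$ for the probability densities with respect to $\pi$, and $\PXs$ for the strictly positive ones. For $0<m\le2$ put
\[
\cF_m(\rho)=\frac1{m-1}\sum_{i\in\cX}\rho_i^m\,\pi(i)\;,\qquad
\theta_m(r,s)=\frac{m-1}{m}\,\frac{r^m-s^m}{r^{m-1}-s^{m-1}}\;.
\]
For $m=1$ these stand for the relative entropy and the logarithmic mean. The metric $\cW_m$ of \cite{Ma11,EM14} is given by
\[
\cW_m(\bar\rho_0,\bar\rho_1)^2=\inf\int_0^1\frac12\sum_{i}\sum_{j\sim i}(\psi_j-\psi_i)^2\,\theta_m(\rho_i,\rho_j)\,\pi(i)\dd t\;.
\]
The infimum is over time-dependent pairs $(\rho,\psi)$ for which $\rho$ joins $\bar\rho_0$ to $\bar\rho_1$ in $\PX$ and $\partial_t\rho_i+\sum_{j\sim i}(\psi_j-\psi_i)\theta_m(\rho_i,\rho_j)=0$. This metric is Riemannian on $\PXs$, and by \cite[Theorem 1.1]{EM14} the Riemannian gradient flow of $\cF_m$ is
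\begin{equation}\label{eq:pme}
\partial_t\rho_t=\Delta\rho_t^m\;.
\end{equation}

\subsection{A contractive gradient flow structure}

Our main result strengthens this identification to an evolution variational inequality, with no error term depending on the size of the graph.

\begin{theorem}\label{thm:main}
Let $\frac12\le m\le\frac32$, and let $\cX$ be a discrete circle or a path of any length. Then $\cF_m$ is convex along all constant speed geodesics of $(\PX,\cW_m)$. Every solution of \eqref{eq:pme} in $\PX$ satisfies
\begin{equation}\label{eq:evi}
\frac12\ddt\cW_m(\rho_t,\sigma)^2\le\cF_m(\sigma)-\cF_m(\rho_t)
\end{equation}
for all $\sigma\in\PX$ and a.e.\ $t\geq 0$. For any two solutions and all $t>0$,
\begin{equation}\label{eq:contr}
\cW_m(\rho_t,\tilde\rho_t)\le\cW_m(\rho_0,\tilde\rho_0)\;,\qquad
\cF_m(\rho_t)\le\cF_m(\sigma)+\frac{\cW_m(\rho_0,\sigma)^2}{2t}\;.
\end{equation}
\end{theorem}

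\begin{remark}
In one dimension the Hessian couples only adjacent edges. The proofs in \cite{Mie13,CJS16} show that the resulting matrix is diagonally dominant. We instead split the Hessian into binary quadratic forms, one for each vertex, and add terms of total sum zero to make each form non-negative. This is a discrete version of the systematic integration by parts of J\"ungel and Matthes \cite{JM06}. The work lies in choosing these terms and in proving the local inequality for arbitrary ratios of neighbouring densities.
\end{remark}

\subsection{Sharpness of the exponent and of the dimension}

\begin{theorem}\label{thm:sharp}
Let $0<m\le2$. In each of the following cases $\cF_m$ is not convex along $\cW_m$-geodesics over $\cT_N^d$, for all sufficiently large $N$:
\begin{enumerate}
\item $d=1$, and $m>\frac32$ or $m<\frac14$;
\item $d\ge2$ and $m\neq1$.
\end{enumerate}
\end{theorem}

Together with the convexity of $\cF_1$ on tori \cite{EM12}, this settles the porous medium range.

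\begin{corollary}
Let $1\le m\le2$ and $d\ge1$. Then $\cF_m$ is $\cW_m$-geodesically convex over $\cT_N^d$ for every $N$ if and only if either $m=1$, or $d=1$ and $m\le\frac32$.
\end{corollary}

\begin{remark}
We do not claim that the lower exponent $\frac12$ is optimal. The case $d=1$, $\frac14\le m<\frac12$, is not decided here.
\end{remark}

\section{Preliminaries on the Hessian of the entropy}\label{sec:prelim}

We write $\theta=\theta_m$. This function is symmetric, homogeneous of degree one and non-decreasing in each variable. We take the following result from \cite[Propositions 4.1, 4.2 and 4.6]{EM14}, where the passage to the boundary of $\PX$ is based on the method of \cite{DS08}.

\begin{proposition}[Erbar--Maas]\label{prop:EM}
The Hessian of $\cF_m$ at $\rho\in\PXs$ in the direction $\nabla\psi$ is $\cB(\rho,\psi)=\sum_i\cB_i\,\pi(i)$, where
\begin{equation}\label{eq:Bi}
\cB_i=\frac12\Delta\rho^m(i)\sum_{j\sim i}\partial_1\theta(\rho_i,\rho_j)(\psi_j-\psi_i)^2
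+m\rho_i^{m-1}\Delta\psi(i)\sum_{j\sim i}\theta(\rho_i,\rho_j)(\psi_j-\psi_i)\;.
\end{equation}
The following are equivalent: $\cB\ge0$ on $\PXs\times\R^\cX$; the entropy $\cF_m$ is convex along all constant speed geodesics of $(\PX,\cW_m)$; all solutions of \eqref{eq:pme} satisfy \eqref{eq:evi}. These conditions imply the first inequality in \eqref{eq:contr}.
\end{proposition}

The second inequality in \eqref{eq:contr} follows by integrating \eqref{eq:evi}, because $\cF_m(\rho_t)$ is non-increasing. So Theorem \ref{thm:main} reduces to $\cB\ge0$. As $\cB$ is homogeneous in $\rho$, we need not normalise densities.

\subsection{Three auxiliary functions}

Put $\delta=1-\frac1m$. For $X>0$ define
\[
A(X)=\theta(1,X^{1/m})=\frac{\delta(X-1)}{X^\delta-1}\;,\qquad
T(X)=\partial_1\theta(1,X^{1/m})\;,\qquad
R(X)=1+\frac{X-1}{2m}-A(X)\;.
\]
Expressions at $X=1$ or $\delta=0$ are understood as limits. Euler's relation and differentiation give
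\begin{equation}\label{eq:T}
T=A-mXA'\;,\qquad (X-1)T=mA(A-1)\;.
\end{equation}
Write $X=e^{2\beta}$ and $L=(X-1)/\log X$. The function
\[
c(z)=\sqrt z\coth\sqrt z=1+\sum_{j\ge1}\frac{2z}{z+\pi^2j^2}
\]
is increasing and concave on $[0,\infty)$, with $c'(0)=\frac13$. We have
\begin{equation}\label{eq:coth}
A=L\,c(\delta^2\beta^2)-\frac\delta2(X-1)\;,\qquad
R=L\,\big[c(\beta^2)-c(\delta^2\beta^2)\big]\;.
\end{equation}
In particular
\begin{equation}\label{eq:Rsym}
R(X)=XR(1/X)\;,\qquad R'(1/X)=R(X)-XR'(X)\;.
\end{equation}

\subsection{A local criterion}

We call a triple $(C,E,E')$ with $C>0$ \emph{admissible} if
\[
C(u-v)^2+Eu^2+E'v^2\ge0\qquad\text{for all }u,v\in\R\;.
\]
Throughout we write $\Sigma=E+E'$ and $D=C+E'$. The determinant of the form is
\begin{equation}\label{eq:det}
C\Sigma+EE'=\Sigma D-E'^2=\Sigma(C+E)-E^2\;.
\end{equation}
A triple is admissible if and only if $\Sigma$ and \eqref{eq:det} are non-negative, and then also $C+E\ge0$. Hence each of the following conditions is sufficient:
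\begin{enumerate}
\item[(C1)] $E\ge0$ and $E'\ge0$;
\item[(C2)] $D>0$ and $E'^2\le\Sigma D$;
\item[(C3)] $C\ge C_0$, $\Sigma\ge\Sigma_0$ and $E_0\le E\le0$ for some admissible triple $(C_0,E_0,E_0')$.
\end{enumerate}

A \emph{corrector} is a function $g:(0,\infty)\to\R$ with $g(X)=-Xg(1/X)$. Given a corrector and $X,Y>0$, we set $S=X+Y-2$ and
\begin{equation}\label{eq:CE}
C(X,Y)=A(X)+A(Y)\;,\qquad
E(X,Y)=\frac{T(X)-\frac12}{m}\,S+R(Y)-R(X)+g(X)\;.
\end{equation}
We abbreviate $C=C(X,Y)$, $E=E(X,Y)$ and $E'=E(Y,X)$.

\begin{lemma}\label{lem:local}
Suppose that, for some corrector $g$, the triple $(C,E,E')$ is admissible for all $X\ge Y>0$. Then $\cB\ge0$ on every circle and every path.
\end{lemma}

\begin{proof}
By symmetry the triple is admissible for all $X,Y>0$. At a vertex $i$ put
\[
X=(\rho_{i+1}/\rho_i)^m,\quad Y=(\rho_{i-1}/\rho_i)^m,\quad u=\psi_{i+1}-\psi_i,\quad v=\psi_i-\psi_{i-1}\;.
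\]
At an end of a path, give the missing neighbour the values $\rho_i$ and $\psi_i$. Then
\begin{align*}
\frac{2\cB_i}{m\rho_i^m}
&=\frac Sm\big(T(X)u^2+T(Y)v^2\big)+C(u-v)^2+\big(A(X)-A(Y)\big)(u^2-v^2)\\
&=C(u-v)^2+Eu^2+E'v^2+\tilde g(X)u^2+\tilde g(Y)v^2\;,
\end{align*}
where $\tilde g(X)=(X-1)/m-g(X)$ is again a corrector. Multiply by $\rho_i^m$ and sum over $i$. On each edge the two terms containing $\tilde g$ cancel.
\end{proof}

Theorem \ref{thm:main} thus follows from Propositions \ref{prop:fast} and \ref{prop:slow} below.

\section{Geodesic convexity for fast diffusion equations}\label{sec:fast}

In this section $\frac12\le m\le1$ and $k=-\delta=\frac1m-1\in[0,1]$.

\begin{lemma}\label{lem:Rfast}
For all $X>0$,
\[
R(X)\le\frac{1-k^2}{12}(X-1)\log X\;,\qquad R''(X)\ge\frac{1-k^2}{3X(X+1)}\;.
\]
\end{lemma}

\begin{proof}
Concavity of $c$ gives $(1-k^2)L\beta^2c'(\beta^2)\le R\le\frac13(1-k^2)L\beta^2$. The upper bound is the first claim. For $\beta>0$ we have $\coth\beta-\beta/\sinh^2\beta\ge\frac23\tanh\beta$, as one sees by multiplying by $\sinh^2\beta$ and differentiating. The lower bound and \eqref{eq:Rsym} therefore give
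\[
R\ge\frac{(1-k^2)(X-1)^2}{6(X+1)}\;.
\]
Now $R=e^\beta f$ with $f(\beta)=\cosh\beta-k\coth(k\beta)\sinh\beta$, and $f''-f=2k^2f/\sinh^2(k\beta)$. Since $|\sinh k\beta|\le k|\sinh\beta|$,
\[
R''=\frac{f''-f}{4e^{3\beta}}=\frac{k^2R}{2X^2\sinh^2(k\beta)}\ge\frac{2R}{X(X-1)^2}\;.
\]
This proves the second claim.
\end{proof}

\begin{proposition}\label{prop:fast}
For $\frac12\le m\le1$, the function $g(X)=(X-1)R(X)-(X-1)^2R'(X)$ satisfies the hypothesis of Lemma \ref{lem:local}.
\end{proposition}

\begin{proof}
By \eqref{eq:Rsym}, $g$ is a corrector. From \eqref{eq:T} we get $(T-\frac12)/m=k(A-1)+XR'-R$. Inserting this into \eqref{eq:CE} and using \eqref{eq:Rsym}, we find
\begin{equation}\label{eq:breg}
E(X,Y)=\sigma\big(A(X)-1\big)+R(Y|1/X)\;,\qquad\sigma:=kS\;,
\end{equation}
where $R(s|t)=R(s)-R(t)-R'(t)(s-t)\ge0$. (For $m=1$ this is the tangent line estimate of \cite{Mie13}.) If $k=0$, or if $X$ and $Y$ lie on the same side of $1$, then (C1) holds. So let $k>0$ and $X\ge1\ge Y$. Write $A=A(X)\geq1$ and $B=A(Y)\leq1$.

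Suppose that $S\le0$. We may drop the non-negative terms $R(\cdot|\cdot)$ from $E$ and $E'$. Since $R\ge0$, we have $A+B-2\le\frac{1+k}2S\le\sigma\le0$. Hence $\Sigma=\sigma(A+B-2)\ge\sigma^2$, while $EE'=-\sigma^2(A-1)(1-B)\ge-\sigma^2C$. The triple is admissible by \eqref{eq:det}.

Now let $S>0$. Then $E\geq0$, so we may assume $-\sigma\le E'<0$. Consider
\[
H(t)=A(t)-k(t-1)=\frac{k(t-1)}{t^k-1}=1+\frac{1-k}2(t-1)-R(t)\;.
\]
It is positive and concave on $(0,\infty)$, hence non-decreasing. Also $H(0)=k$, and $|\sinh k\beta|\le k|\sinh\beta|$ gives $H(t)\ge t^{(1-k)/2}$. Therefore
\[
D\ge C-\sigma=H(X)+H(Y)\ge H(2-Y)+H(Y)\ge H(2)+H(0)\ge2^{(1-k)/2}+k\ge\sqrt2\;,
\]
so that $E'^2/D\le\frac34\sigma^2$. Put $\eta=2-H(X)-H(Y)$. Then $\Sigma\ge\sigma(\sigma-\eta)+R(X|1/Y)$, and (C2) will follow from
\begin{equation}\label{eq:fastgoal}
R(X|1/Y)\ge\sigma\eta-\tfrac14\sigma^2\;.
\end{equation}

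We may assume $\eta>0$, which forces $k<1$. Then $\eta\le1-k$, and $X^{(1-k)/2}<2-k\le e^{1-k}$, so $X<8$. Moreover $(XY)^{(1-k)/4}\le\frac12(H(X)+H(Y))<1$, so $\lambda:=-\log(XY)>0$.

The function $3(t-1)/(t+2)-\log t$ decreases on $(0,1]$, increases on $[1,4]$ and decreases afterwards. It vanishes at $1$ and is positive at $8$, so it is non-negative on $(0,8]$. By Lemma \ref{lem:Rfast}, $R(t)\le\frac14(1-k^2)(t-1-\log t)$ on this interval. Consequently
\[
\eta-\frac\sigma4=R(X)+R(Y)-\frac{2-k}4S\le\frac{(1-k^2)\lambda-(1-k+k^2)S}{4}\le\frac{(1-k^2)\lambda}4-\frac{3S}{16}\;.
\]
Multiply by $kS$, maximise over $S$, and use $k(1-k^2)\le\frac25$. Since also $\sigma\eta-\frac14\sigma^2\le\eta^2\le1-k^2$, we obtain
\[
\sigma\eta-\tfrac14\sigma^2\le(1-k^2)\min\{\lambda^2/30,\,1\}\;.
\]
On the other hand, Lemma \ref{lem:Rfast}, the substitution $t=Xe^w$ and $X\ge1$ give
\[
R(X|1/Y)=\int_X^{1/Y}(t-X)R''(t)\dd t\ge\frac{1-k^2}{3}\int_0^\lambda\tanh\frac w2\dd w\;.
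\]
The last integral increases with $\lambda$, and its quotient by $\lambda^2$ decreases. At $\lambda=\sqrt{30}$ it is at least $\lambda-2\log2>3$. It is therefore always at least $\min\{\lambda^2/10,3\}$, which proves \eqref{eq:fastgoal}.
\end{proof}

\section{Geodesic convexity for porous medium equations}\label{sec:slow}

In this section $1<m\le\frac32$. We use the parameters
\[
\mu=m-1\;,\qquad\eps=3-2m\;,\qquad\omega=2-m=\mu+\eps\;,
\]
and note that $2m-1=4\mu+\eps$. We write $X=x^3$ and $Y=y^3$. In these variables the endpoint $m=\frac32$ is algebraic, and the other exponents can be compared with it. Define
\[
\Gamma(x)=-2(x-1)^3-\frac{(x-1)^5}{4x}\;,\qquad\Phi(x)=\frac34(x-1)^2(x+1)\;.
\]
Then $x^3\Gamma(1/x)=-\Gamma(x)$. The function $\Phi$ decreases on $(0,1]$ and increases on $[1,\infty)$.

\begin{proposition}\label{prop:slow}
For $1<m\le\frac32$, the corrector $g(X)=\omega\Gamma(x)/(2m^2)$ satisfies the hypothesis of Lemma \ref{lem:local}.
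\end{proposition}

For the rest of the section we multiply $C$, $E$ and $E'$ by $2m^2$, keep their names, and regard them as functions of $(x,y)$. With $\zeta(x)=2mT(X)-m$ and $M(x)=2m^2R(X)$ this gives
\begin{equation}\label{eq:Eslow}
C=2m^2\big(A(X)+A(Y)\big)\;,\qquad E=\zeta(x)S+M(y)-M(x)+\omega\Gamma(x)\;.
\end{equation}
Writing $B=A(Y)$ and using \eqref{eq:T}, we also have
\begin{equation}\label{eq:D}
D=2m^2B(B+1)+2mT(Y)(X-1)+2m(1-Y)+\omega\Gamma(y)\;.
\end{equation}

For $m=\frac32$ one finds $A=\frac13(1+x+x^2)$, $\zeta=\frac12(x-1)$ and $M=2\Phi$. The triple is then one half of $(C_*,E_*,E_*')$, where
\[
C_*=3(2+x+x^2+y+y^2)\;,\qquad E_*(x,y)=(x-1)S+4\Phi(y)-4\Phi(x)+\Gamma(x)\;.
\]

\subsection{Estimates for the weight function}

Define $\xi$ and $\nu$ by
\[
\zeta(x)=\omega(x-1)+\xi(x)\;,\qquad M(x)=(2m-1)\Phi(x)+\nu(x)\;.
\]

\begin{lemma}\label{lem:zeta}
For all $x>0$ we have $\xi(x)\ge0$ and $\zeta(x)\le\frac\omega3(X-1)$. For $p\ge0$,
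\[
\xi(1+p)\ge\frac{\eps^2p^2}{4(1+p/3)^{\kappa}}\;,\qquad\text{where }\kappa=\frac{1+3\delta}2\in\big(\tfrac12,1\big]\;.
\]
\end{lemma}

\begin{proof}
The case $m=\frac32$ is clear. Otherwise put $n=1/\mu>2$ and $z=X^\delta=x^{3/(n+1)}$. By \eqref{eq:T},
\begin{equation}\label{eq:Tz}
T=\frac{z^{n+1}-(n+1)z+n}{n(n+1)(z-1)^2}=\int_0^1(1-t)(1-t+tz)^{n-1}\dd t\;.
\end{equation}
We compare $\zeta$ with $\zeta_a=\omega(x^a-1)/a$, which is non-decreasing in $a>0$. Convexity of the power in \eqref{eq:Tz} gives $\zeta\le\frac m3(z^{n-1}-1)=\zeta_{3(n-1)/(n+1)}\le\zeta_3$. This is the upper bound.

For the lower bounds let $j=a(n+1)/3$, $b=(n-1)/a$ and $b_0=n+1-b$. Then
\begin{multline}\label{eq:descartes}
n(z-1)^2(\zeta-\zeta_a)=(2-b_0)+2\Big(b_0-\frac{n+1}n\Big)z-b_0z^2\\
-bz^j+2bz^{j+1}-bz^{j+2}+\frac2nz^{n+1}\;.
\end{multline}
Near $z=1$, the integral in \eqref{eq:Tz} gives
\[
\zeta-\zeta_a=\tfrac1{12}m(n-1)(n-2j)(z-1)^2+O(|z-1|^3)\;.
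\]
We use Descartes' rule for real exponents \cite[Part V]{PS76}: the number of positive zeros, counted with multiplicity, is at most the number of sign changes in the coefficients. We take $a=1$ and $a=\alpha:=3/(2m)$. In both cases $1<j<n-1$.

For $a=1$ we have $b_0=2$. Then \eqref{eq:descartes} has four sign changes and a zero of order at least four at $z=1$. So the order is four and there is no other positive zero. The top coefficient is positive, hence $\zeta\ge\zeta_1$, that is, $\xi\geq0$.

For $a=\alpha$ we have $j=n/2$ and $b_0>2$. Now there are five sign changes and a zero of order at least five. In the same way, $\zeta\ge\zeta_\alpha$ for $x\ge1$. Since $\alpha-2=-\kappa$, Jensen's inequality yields
\[
\xi(1+p)\ge\omega(\alpha-1)\int_0^p(p-t)(1+t)^{-\kappa}\dd t\ge\frac{\omega\eps}{4m}\,\frac{p^2}{(1+p/3)^{\kappa}}\;.
\]
Finally $\omega-m\eps=2\mu^2\ge0$.
\end{proof}

\begin{lemma}\label{lem:M}
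For all $x>0$ we have $0\le\nu(x)\le\frac34\eps(x-1)^4$ and $A(X)\ge\sqrt X+\frac\delta2(1-X)$. If $x\ge1\ge y$, then $C\ge\mu C_*$.
\end{lemma}

\begin{proof}
The function $\Psi(t)=2L[c(\beta^2)-c(t\beta^2)]$ is convex, and $M=m^2\Psi(\delta^2)$ with $\delta^2\le\frac19$. We have $\Psi(1)=0$, $\Psi(\frac19)=\frac89\Phi$ and $\Psi(0)=\Phi+\nu_0$, where $\nu_0=\frac14(1+x)^3-2L$. Convexity gives
\[
(1-\delta^2)\Phi\le\Psi(\delta^2)\le(1-\delta^2)\Phi+(1-9\delta^2)\nu_0\;.
\]
Here $m^2(1-\delta^2)=2m-1$ and $m^2(1-9\delta^2)=\eps(4m-3)\le3\eps$. Simpson's rule overestimates the mean of $1/t$ between $1$ and $x$, so $\frac{\log x}{x-1}\le\frac{1+10x+x^2}{6x(1+x)}$. Hence
\[
\nu_0\le\frac{(1+x)(x-1)^4}{4(1+10x+x^2)}\le\frac{(x-1)^4}4\;,
\]
and the bounds on $\nu$ follow. The bound on $A$ follows from \eqref{eq:coth}, $c\ge1$ and $L\ge\sqrt X$.

Let $x\ge1\ge y$. Since $0<3\delta\le1$, we have $x^{3\delta}-1\le3\delta(x-1)$ and $1-y^{3\delta}\le1-y$. Thus $A(X)\ge\frac13(1+x+x^2)$ and $A(Y)\ge\delta(1+y+y^2)$. It follows that
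\[
C-\mu C_*\ge\tfrac13\eps(3-m)(1+x+x^2)-\mu\eps(1+y+y^2)\ge\eps(3-m-3\mu)\ge0\;.\qedhere
\]
\end{proof}

\subsection{The critical exponent}

From now on we write
\[
x=1+p\;,\quad y=1-r\;,\quad s=p-r\;,\quad q=p^2+pr+r^2\;,\quad\gamma=\frac{r^5}{4y}\;.
\]
Convexity of the cube gives $S\ge3s$. Expanding gives $S=3s+s^2+(2+s)q$, and so
\begin{equation}\label{eq:sS}
sS-2(p^3-r^3)=s^2(3+s+q)\;.
\end{equation}

\begin{lemma}\label{lem:star}
Let $x\ge1\ge y$. Then $\Sigma_*=E_*+E_*'\ge\frac{11}4s^2$. If $E_*<0$, then $(C_*,E_*,E_*')$ is admissible.
\end{lemma}

\begin{proof}
Using \eqref{eq:sS} we compute
\[
\Sigma_*=s^2(3+s+q)+\gamma-\frac{p^5}{4x}\;,\qquad E_*'=2r^3+\gamma+sZ\;,\qquad C_*=18+9s+3p^2+3r^2\;,
\]
where
\begin{equation}\label{eq:Z}
Z=3r+6p+3p^2-rq=(9r+3r^2-3r^3)+(6+6r-3r^2)s+(3-r)s^2\;.
\end{equation}
Put $\vartheta=\gamma+4(2-r)^2+r^3$. Since $4y\gamma=r^5$, we have $\gamma-\frac14r^5=r\gamma$ and
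\begin{equation}\label{eq:first}
r\gamma\vartheta-(2r^3+\gamma)^2=r\gamma\big(r^3-\tfrac14r^4\big)\ge0\;.
\end{equation}

\emph{The case $s\le0$.} Here $p^5/x\le r^5$ and $q\ge s^2$, so $\Sigma_*\ge r\gamma+\frac{11}4s^2$. Also $Z\ge0$ and $C_*\ge18-9r+3r^2\ge4(2-r)^2$. If $E_*<0$, then $0<E_*'\le2r^3+\gamma$. As $t^2/(C_*+t)$ increases for $t>0$, \eqref{eq:first} gives
\[
\frac{E_*'^2}{C_*+E_*'}\le\frac{(2r^3+\gamma)^2}{\vartheta}\le r\gamma\le\Sigma_*\;.
\]
Thus (C2) holds.

\emph{The case $s\ge0$.} We have
\[
x\big(r^5+7r^2s^2+3rs^3+s^4\big)-p^5=r^2\big[r^4-(5-r)r^2s+(7-3r)s^2\big]+3rs^3+(1-r)s^4\;.
\]
This is non-negative, because $(5-r)^2\le4(7-3r)$ on $[0,1]$. Hence $\Sigma_*\ge r\gamma+s^2U$ and $C_*+E_*'=\vartheta+V$, with
\begin{align*}
U&=3+\tfrac54r^2+\big(1+\tfrac94r\big)s+\tfrac34s^2\;,\\
V&=2+16r+2r^2+r^3+(3-r)\big(3(1+r)^2s+3(1+r)s^2+s^3\big)\;.
\end{align*}
In particular $\Sigma_*\geq3s^2$. By \eqref{eq:first} and the Cauchy--Schwarz inequality, (C2) follows once we know that $Z^2\le UV$. Multiplying out,
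\begin{align*}
4(UV-Z^2)={}&24+192r-290r^2-124r^3+190r^4+77r^5-36r^6\\
&+(116-170r-343r^2+277r^3+240r^4-87r^5)\,s\\
&+(6-243r+162r^2+288r^3-102r^4)\,s^2\\
&+(-45+42r+186r^2-65r^3)\,s^3+(3+65r-22r^2)\,s^4+(9-3r)\,s^5\;.
\end{align*}
Using $r+y=1$, we make this homogeneous of degree six in $(r,y,s)$. The result is $\sum_{j=0}^6r^jy^{6-j}P_j(s/y)$, where
\begin{align*}
P_0(t)&=24+6t^2+3t^4+t\,[116-45t^2+9t^4]\;,\\
P_1(t)&=[336-219t^2+71t^4]+t\,[410-93t^2+6t^4]\;,\\
P_2(t)&=[1030-400t^2+46t^4]+t\,[137-131t+135t^2]\;,\\
P_3(t)&=[1116-730t+143t^2]+118\,t(t-1)^2\;,\\
P_4(t)&=[358-335t+111t^2]\;,\qquad P_5(t)=29+33t\;,\qquad P_6(t)=33\;.
\end{align*}
Each square bracket is a quadratic in $t$ or $t^2$ with negative discriminant. So all $P_j$ are positive on $[0,\infty)$.
\end{proof}

\subsection{Comparison with the critical exponent}

Put $\Lambda(x,y)=(x-1)S+\Phi(y)-\Phi(x)+\Gamma(x)$. By \eqref{eq:Eslow},
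\begin{align}
E&=\mu E_*+\eps\Lambda(x,y)+\xi(x)S+\nu(y)-\nu(x)\;,\label{eq:splitE}\\
\Sigma&=\omega\Sigma_*+\big(\xi(x)+\xi(y)\big)S\;.\label{eq:splitS}
\end{align}
For $x\ge1\ge y$ we shall also use
\begin{equation}\label{eq:L0}
\begin{aligned}
\Lambda_0&:=pS+\Phi(y)-\Phi(x)-2p^3-p^4=\tfrac32s^2+\tfrac14p^3+(3-r)pr^2-\tfrac34r^3\\
&\phantom{:}\ge pr^2+r\big(\tfrac32s^2+rs+\tfrac14r^2\big)\ge pr^2\;.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:slow}]
Let $x\ge y$. We use Lemmas \ref{lem:zeta} and \ref{lem:M} throughout. In view of (C1), the following four cases are exhaustive.

\smallskip
\emph{Case 1: $S\le0$.} Here $s\le0$ and $|p|\le r$. We first show that $\Phi(y)\ge\Phi(x)$ and $E\ge0$. For $p\le0$ this holds because $\Phi$ decreases on $(0,1]$, $\zeta(x)S\ge0$ and $\omega\Gamma(x)\ge\nu(x)$. For $p\ge0$ we have $4p|s|\le r^2$, so \eqref{eq:L0} and $S\geq3s$ give
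\[
J:=\tfrac13(X-1)S+\Phi(y)-\Phi(x)-2p^3-p^4=\Lambda_0+\big(p^2+\tfrac13p^3\big)S\ge pr^2-4p^2|s|\ge0\;.
\]
This implies $\Phi(y)\ge\Phi(x)$. Since $\eps\le\omega\le1\le2m-1$, it also implies $E\ge J\geq0$.

We may thus assume $E'<0$. Put $w=p+r\ge0$ and $t=|s|$. Using $\zeta(y)S\ge0$ and $2\omega=1+\eps$, we get
\begin{align*}
-E'&\le2\big(\Phi(y)-\Phi(x)\big)-r^3=3tw-\tfrac12w^3-\tfrac38w^2t-\tfrac32wt^2-\tfrac18t^3\\
&\le t(3w-2w^2)\le\tfrac98|s|\;,
\end{align*}
where we used $\frac12w^3+\frac32wt^2\ge\sqrt3\,w^2t$. Next, $\zeta(x)+\zeta(y)\le\frac\omega3S$ and $\frac13S^2\ge sS-\frac34s^2$. With \eqref{eq:sS} and $q\ge\frac14s^2$ this yields
\[
\Sigma\ge\omega\big[\tfrac13S^2-2(p^3-r^3)\big]\ge\omega s^2\big(\tfrac94+s+q\big)\ge\tfrac54\omega s^2\;.
\]
Finally, \eqref{eq:D}, $X\ge Y$ and \eqref{eq:T} give $D\ge4m^2B^2+2m(1-Y)\ge2m$. Since $m\omega\ge\frac34$, we obtain $\Sigma D\ge\frac{15}8s^2\ge E'^2$. So (C2) holds.

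\smallskip
\emph{Case 2: $S\ge0$, $x\geq1\geq y$ and $E<0$.} We have $\eps\Lambda(x,y)-\nu(x)\ge\eps\Lambda_0\ge0$. So \eqref{eq:splitE} gives $E\ge\mu E_*$, and in particular $E_*<0$. Moreover $C\ge\mu C_*$, and $\Sigma\ge\mu\Sigma_*$ by \eqref{eq:splitS}. Lemma \ref{lem:star} and (C3) finish this case.

\smallskip
\emph{Case 3: $S\ge0$, $x\geq1\geq y$ and $E'<0$.} We verify (C2) by estimating $E'$, $\Sigma$ and $D$ in turn.

\emph{(a) The bound for $E'$.} We claim that
\begin{equation}\label{eq:Fbound}
-E'\le\tfrac14\eps p^2(8+p)+\tfrac{11}4\mu|s|\;.
\end{equation}
By \eqref{eq:splitE}, $-E'\le\eps\big(\frac34r^4-\Lambda(y,x)\big)-\mu E_*'$. With $\lambda=1-3y$ we compute
\[
\tfrac34r^4-\Lambda(y,x)=\tfrac14p^2(8+p)+\Big[\lambda p^2+y\big(\tfrac14r^3-p^3\big)-\tfrac32s^2-\gamma\Big]\;.
\]
We show that the bracket is non-positive. Since
\[
r^3(1+6y)-12y\lambda=(1-9y+21y^2)+17y^3-6y^4>0\;,
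\]
we have $\gamma\ge3\lambda_+r^2/(1+6y)\ge\lambda_+r^2$. If $s\ge0$, then $\frac14r^3\le p^3$, and maximising over $s$ gives $\lambda(r+s)^2-\frac32s^2\le3\lambda_+r^2/(1+6y)\leq\gamma$. If $s\le0$, then $\lambda p^2\le\lambda_+r^2\le\gamma$ and $\frac14r^3-p^3\le|s|^3\le s^2$.

For \eqref{eq:Fbound} it remains to show $-E_*'\le\frac{11}4|s|$. If $s\ge0$, then $E_*'\geq0$. If $s\le0$, then $rq\ge3p^3$, and \eqref{eq:Z} gives $Z\le3r+\frac{27}4p=\frac14(39r-27|s|)$. Hence
\[
-E_*'-\tfrac{11}4|s|\le\tfrac14(39r-11)|s|-\tfrac{27}4s^2-2r^3\le\tfrac1{432}(39r-11)_+^2-2r^3\le0\;.
\]
The last step holds because $\frac{11}4(39r-11)_+^2\le(13r)^3$, by the arithmetic-geometric mean inequality.

\emph{(b) The bound for $\Sigma$.} Put $h=1+p/3$ and $\tau=p^2/(4h^\kappa)\le p^2/4$. By \eqref{eq:splitS}, Lemma \ref{lem:star} and $\omega\ge\mu+\eps^2$,
\[
\Sigma\ge\tfrac{11}4\mu s^2+\eps^2\big(\tfrac{11}4s^2+\tau S\big)\;.
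\]
We have $S=6p^2+y^3-(1-p)^3\ge6p^2-3|s|$. Therefore $\frac{11}4s^2+\tau S\ge6p^2\tau-\frac9{11}\tau^2\ge\frac{23}4p^2\tau$. For $p\ge3$ we also have $S\ge X-2\ge3hp^2$. Set $W=\frac{23}4$ if $p\le3$ and $W=3h$ if $p>3$. Then $\Sigma\ge\frac{11}4\mu s^2+\eps^2Wp^4/(4h^\kappa)$. By \eqref{eq:Fbound} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
E'^2\le\Sigma\,\Big(\frac{11}4\mu+\frac{(8+p)^2h^\kappa}{4W}\Big)\;.
\end{equation}

\emph{(c) The bound for $D$.} We have $2mT(Y)\ge2\mu+\omega y$ and $B^2\ge Y$. Moreover
\[
2m^2B\ge2m\sqrt Y+m\mu\big(2\sqrt Y+1-Y\big)\ge2m\sqrt Y+\mu\;.
\]
Since $m=\omega+2\mu$, \eqref{eq:D} gives
\[
D\ge\omega\big[2+2\sqrt Y+y(X-1)+\Gamma(y)\big]+\mu\big[5+4\sqrt Y+2(X-1)\big]\;.
\]
Expanding $\Gamma$ shows that $\Gamma(y)\ge\frac1{4y}+\frac34-\frac72y+\frac52y^2$. So the first bracket is at least
\[
\tfrac{11}4+\big(\tfrac1{4y}+yX\big)+2(y^{3/2}-y)+\tfrac52(y^2-y)\ge\tfrac{11}4+\sqrt X-\tfrac8{27}-\tfrac58\ge\tfrac95+\sqrt X\;.
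\]
The second bracket is at least $6+(X-1)$, because $4\sqrt Y+X-1\ge1+S\ge1$. Using $\omega=1-\mu$ and $\sqrt X\le1+\frac12(X-1)$, we arrive at
\begin{equation}\label{eq:Dbound}
D\ge\tfrac95+x^{3/2}+3\mu+\tfrac12\mu(X-1)\;.
\end{equation}

\emph{(d) Conclusion.} By \eqref{eq:CS} and \eqref{eq:Dbound} it suffices to show
\begin{equation}\label{eq:last}
\frac{(8+p)^2h^\kappa}{4W}\le\frac95+x^{3/2}+\frac\mu2(X-1)\;.
\end{equation}
Let $p\le3$. Then $h^\kappa\le1+\kappa p/3\le1+p/6+\mu p/2$, and \eqref{eq:last} follows from
\[
\frac{(8+p)^2(6+p)}{138}\le\frac{14}5+\frac32p+\frac3{16}p^2\le\frac95+x^{3/2}\;,\qquad
\frac{(8+p)^2p}{46}\le\frac{X-1}2\;.
\]
The first and third inequalities are comparisons of coefficients, using $p^3\le3p^2$ in the first. The second is Taylor's formula on $1\le x\le4$.

Let $p>3$. Then $h^\kappa\le(1-3\delta)\sqrt h+3\delta h\le\sqrt h+3\mu h$. Since $8+p\le\frac{11}4x$ and $8+p\le\frac{11}2h$,
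\[
\frac{(8+p)^2}{12\sqrt h}\le\frac{121}{96\sqrt2}\,x^{3/2}\le x^{3/2}\;.
\]
Also $\frac14(8+p)^2\le\frac12(X-1)$ for $p\ge3$. This proves \eqref{eq:last}.

\smallskip
\emph{Case 4: $x\ge y\ge1$.} Since $S\ge2(Y-1)$, we have $\zeta(y)S+\omega\Gamma(y)\ge\frac74\omega(y-1)^4\ge\nu(y)$. Hence $E'\ge0$ and $\Sigma(x,y)\ge\Sigma(x,1)$. Clearly also $E(x,y)\ge E(x,1)$ and $C(x,y)\ge C(x,1)$. The triple at $(x,1)$ is admissible by the previous cases, so (C1) or (C3) applies.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Counterexamples to geodesic convexity}\label{sec:counter}

In the continuum the R\'enyi entropy is constant along translations. We test the discrete Hessian in this direction, where its sign is decided by the leading discretisation error. In this section $\Delta_{\mathrm c}$ is the Euclidean Laplacian, and subscripts on $G$ denote partial derivatives.

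\begin{lemma}\label{lem:transfer}
Let $0<m<2$. Let $G\in C^\infty(\R^d)$ have bounded derivatives of orders one to three, and suppose that $G(x)\le c_1-c_2|x|$ with $c_2>0$. Suppose also that, outside a compact set, $G$ agrees with a function that is even in each coordinate. If
\[
I(G):=\int_{\R^d}\big(2G_{11}+G_1^2\big)\,\Delta_{\mathrm c}e^{mG}\dd x<0\;,
\]
then $\cB$ takes negative values on $\cT_N^d$ for all large $N$.
\end{lemma}

\begin{proof}
On $\Z^d$ put $\rho_i=e^{G(hi)}$ and $\psi_i=i_1$, and define $\cB_i$ by \eqref{eq:Bi}. Since $\Delta\psi=0$ and $\sum_i\Delta\rho^m(i)=0$,
\[
\sum_{i\in\Z^d}\cB_i=\frac12\sum_{i\in\Z^d}\Delta\rho^m(i)\big[\partial_1\theta(\rho_i,\rho_{i+e_1})+\partial_1\theta(\rho_i,\rho_{i-e_1})-1\big]\;.
\]
Taylor expansion gives $\partial_1\theta(1,e^\ell)=\frac12+(2-m)\big(\frac\ell6+\frac{\ell^2}{24}\big)+O(|\ell|^3)$. So the bracket equals $\frac{2-m}{12}h^2(2G_{11}+G_1^2)(hi)+O(h^3)$, uniformly in $i$. Also $\Delta\rho^m(i)=h^2\Delta_{\mathrm c}e^{mG}(hi)+O(h^3\rho_i^m)$. Therefore
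\[
\lim_{h\to0}h^{d-4}\sum_{i\in\Z^d}\cB_i=\frac{2-m}{24}\,I(G)<0\;.
\]

Fix $h$ for which the sum is negative. Restrict $\rho$ and $\psi$ to the box $\{-\lfloor N/2\rfloor,\dots,\lceil N/2\rceil-1\}^d$, and identify the box with $\cT_N^d$. This changes $\cB_i$ only at boundary sites. At these sites the ratios of neighbouring densities are bounded uniformly in $N$, by evenness. The increments of $\psi$ are at most $N$, and $\rho_i^m$ is exponentially small in $N$. So the sum over the torus converges to the sum over $\Z^d$ as $N\to\infty$.
\end{proof}

\begin{remark}
For $d=1$, the number $-I(G)$ is the time derivative of the Fisher information along the continuous porous medium equation at $\rho=e^G$. This is the origin of the threshold $\frac32$. The monotonicity of such first order entropies is studied in \cite{JM06}, and we claim no novelty for the one-dimensional integral computation below.
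\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Proposition \ref{prop:EM} it suffices to find $\rho>0$ and $\psi$ with $\cB(\rho,\psi)<0$. For $m=2$ and $d=1$ this is \cite[Proposition 4.5]{EM14}. Functions of the first coordinate alone extend that example to every $d$. Let now $m<2$.

\smallskip
\emph{The case $d=1$, $m>\frac32$.} For $G=\frac3m\log w$, multiplying out the integrand gives
\[
I(G)=\frac{18}{m^2}\int_\R\Big(m\,w\,(w'')^2+\tfrac12(2m+3)(w')^2w''+(3-2m)\frac{(w')^4}{w}\Big)\dd x\;.
\]
The middle term is a total derivative. Fix a smooth $w_0>0$ on $\R$ with $w_0(x)=e^x$ for $x\le0$ and $w_0(x)=x$ for $x\ge2$. Fix a smooth even $w_1>0$ on $(-2,2)$ with $w_1(x)=2-|x|$ for $|x|\ge1$. For $a>2$ define the smooth function
\[
w(x)=\begin{cases}a\,w_1(x/a)\;,&|x|\le a\;,\\ w_0(2a-|x|)\;,&|x|\ge a\;.\end{cases}
\]
Then $\int w(w'')^2$ does not depend on $a$, whereas $\int(w')^4/w\ge\log(a/2)$. So $I(G)<0$ for large $a$, and Lemma \ref{lem:transfer} applies.

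\smallskip
\emph{The case $d=1$, $m<\frac14$.} Let $N\ge6$. Take $\rho_0=\rho_1=1$ and $\rho_i=\eta$ otherwise, and let $\psi$ be the indicator of $\{1,2,3\}$. Then
\[
\sum_i\cB_i=\tfrac12(\eta^m-1)+2m+2m\eta^m\;,
\]
which is negative for small $\eta>0$.

\smallskip
\emph{The case $d\ge2$, $m\neq1$.} Write $x=(x_1,x')$, and let $\Delta'$ be the Laplacian in $x'$. For $G^a(x)=G(x_1,ax')$ we have $a^{d-1}I(G^a)=I_0+a^2J(G)$, where $I_0$ does not depend on $a$ and
\[
J(G)=\int_{\R^d}\big(2G_{11}+G_1^2\big)\,\Delta'e^{mG}\dd x\;.
\]
It therefore suffices to find $G$ as in Lemma \ref{lem:transfer} with $J(G)<0$. Take
\[
G=\varphi(x_1)+\tilde\varphi(x')+t\,\chi(x_1)\tilde\chi(x')\;,\qquad\varphi=-\sqrt{1+x_1^2}\;,\quad\tilde\varphi=-\sqrt{1+|x'|^2}\;,
\]
with $\chi,\tilde\chi$ smooth and compactly supported. The term $(2\varphi''+\varphi'^2)\Delta'e^{mG}$ integrates to zero in $x'$. An integration by parts in $x_1$ then gives
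\[
J(G)=2(1-m)\,t\int_\R\chi'\varphi'e^{m\varphi}\dd x_1\int_{\R^{d-1}}\tilde\chi\,\Delta'e^{m\tilde\varphi}\dd x'+O(t^2)\;.
\]
The function $\varphi'e^{m\varphi}$ is not constant and $e^{m\tilde\varphi}$ is not harmonic. So $\chi$ and $\tilde\chi$ can be chosen to make both integrals non-zero. Since $m\ne1$, a small $t$ of the appropriate sign gives $J(G)<0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CJS16}
J.~A. Carrillo, A.~J\"ungel and M.~C. Santos.
Displacement convexity for the entropy in semidiscrete nonlinear Fokker--Planck equations.
arXiv:1611.04716, 2016.

\bibitem{CHLZ12}
S.-N. Chow, W.~Huang, Y.~Li and H.~Zhou.
Fokker--Planck equations for a free energy functional or Markov process on a graph.
\emph{Arch. Ration. Mech. Anal.} 203 (2012), 969--1008.

\bibitem{DS08}
S.~Daneri and G.~Savar\'e.
Eulerian calculus for the displacement convexity in the Wasserstein distance.
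\emph{SIAM J. Math. Anal.} 40 (2008), 1104--1122.

\bibitem{EM12}
M.~Erbar and J.~Maas.
Ricci curvature of finite Markov chains via convexity of the entropy.
\emph{Arch. Ration. Mech. Anal.} 206 (2012), 997--1038.

\bibitem{EM14}
M.~Erbar and J.~Maas.
Gradient flow structures for discrete porous medium equations.
\emph{Discrete Contin. Dyn. Syst.} 34 (2014), 1355--1374. Statements are numbered as in arXiv:1212.1129.

\bibitem{HMS26}
G.~Heinze, A.~Mielke and A.~Stephan.
From chemical reactions to the porous medium equation: a discrete-to-continuum limit via convergence of gradient systems.
arXiv:2612.07533, 2026.

\bibitem{JM06}
A.~J\"ungel and D.~Matthes.
An algorithmic construction of entropies in higher-order nonlinear PDEs.
\emph{Nonlinearity} 19 (2006), 633--659.

\bibitem{Ma11}
J.~Maas.
Gradient flows of the entropy for finite Markov chains.
\emph{J. Funct. Anal.} 261 (2011), 2250--2292.

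\bibitem{MRS25}
D.~Matthes, E.-M. Rott and A.~Schlichting.
Diffusive transport on the real line: semi-contractive gradient flows and their discretization.
arXiv:2501.14527, 2025.

\bibitem{McC97}
R.~J. McCann.
A convexity principle for interacting gases.
\emph{Adv. Math.} 128 (1997), 153--179.

\bibitem{Mie11}
A.~Mielke.
A gradient structure for reaction-diffusion systems and for energy-drift-diffusion systems.
\emph{Nonlinearity} 24 (2011), 1329--1346.

\bibitem{Mie13}
A.~Mielke.
Geodesic convexity of the relative entropy in reversible Markov chains.
\emph{Calc. Var. Partial Differential Equations} 48 (2013), 1--31.

\bibitem{O01}
F.~Otto.
The geometry of dissipative evolution equations: the porous medium equation.
\emph{Comm. Partial Differential Equations} 26 (2001), 101--174.

\bibitem{PS76}
G.~P\'olya and G.~Szeg\H{o}.
\emph{Problems and Theorems in Analysis II}. Springer, 1976.

\end{thebibliography}

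\end{document}
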